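\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dt}{\mathrm{det}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
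\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title{Tensor powers of ample sheaves on non-proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasi-coherent sheaf $E$ of finite type on a quasi-compact and quasi-separated scheme is ample if and only if $E^{\otimes n}\otimes M$ is globally generated for every $M$ of finite type and all large $n$. Nothing is assumed about the characteristic, and $E$ need not be locally free. We deduce that tensor products and divided powers of relatively ample sheaves are relatively ample, which extends Langer's theorem from vector bundles to all sheaves of finite type. We also show that ampleness of a tensor product can be tested on the Segre subscheme. Finally, in positive characteristic we determine the sequences of polynomial representations that take every ample vector bundle to an eventually globally generated sequence of bundles.
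\end{abstract}

\maketitle

\section*{Introduction}

A quasi-coherent sheaf $E$ of finite type on a scheme $X$ is called \emph{ample} if the line bundle $\cO(1)$ on $\PP_X(E)=\Proj_X(\Sym E)$ is ample (cf.\ \cite{Hartshorne,Kubota}). Given a morphism $f\colon X\to S$, we call $E$ \emph{$f$-ample} if this line bundle is ample relative to $S$.

For vector bundles, stability of ampleness under tensor products is due to Hartshorne \cite[Corollary 5.3]{Hartshorne} in characteristic zero and to Barton \cite{Barton} on proper schemes in positive characteristic. Langer \cite[Theorem 0.2]{Langer} recently proved it for $f$-ample vector bundles and an arbitrary morphism $f$, and he deduced its analogue for weakly positive vector bundles in \cite{Langer-weak}. His proof uses local freeness to identify $\PP_X(\bigwedge^2E)$ with a GIT quotient and to obtain the ample line bundle $\det E$. On projective schemes over a field, sheaves that are not locally free can be studied by restriction to curves; see \cite{Fulger-Murayama}.

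We strengthen Langer's theorem in three ways. Local freeness is dropped, the hypothesis is replaced by a necessary and sufficient one, and the conclusion gives sections of the full tensor powers, not just of their symmetric quotients.

\begin{theorem}\label{main}
Let $X$ be a quasi-compact and quasi-separated scheme. Let $E_1,\ldots,E_\ell$, $\ell\ge1$, be quasi-coherent sheaves of finite type on $X$, and put $F=E_1\otimes\cdots\otimes E_\ell$. The following conditions are equivalent:
\begin{enumerate}
\item $F$ is ample;
\item $\cO(1,\ldots,1)$ is ample on $\PP_X(E_1)\times_X\cdots\times_X\PP_X(E_\ell)$;
\item for every quasi-coherent sheaf $M$ of finite type, $F^{\otimes n}\otimes M$ is globally generated for all $n\gg0$.
\end{enumerate}
\end{theorem}

For $\ell=1$ this says that ampleness can be defined by tensor powers in place of symmetric powers. For vector bundles in characteristic zero, this follows from the decomposition of $E^{\otimes n}$ into Schur functors; see \cite[Section 5]{Hartshorne} and \cite[Theorem 1.1]{Fulger-Ray}. On non-proper schemes in positive or mixed characteristic it appears to be new even for vector bundles. There $E^{\otimes n}$ is only an iterated extension of Schur functors, and an extension of ample bundles need not be ample \cite[Theorem 0.4]{Langer}. The equivalence of (1) and (2) is analogous to the criterion of Laytimi and Nahm \cite{Laytimi-Nahm} for Schur powers of a vector bundle on a compact complex manifold.

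Condition (3) is visibly stable under tensor products. This gives the first assertion of the next theorem, and the method of proof also gives the second.

\begin{theorem}\label{main2}
Let $f\colon X\to S$ be any morphism of schemes, and let $E$ and $E'$ be $f$-ample quasi-coherent sheaves of finite type. Then $E\otimes E'$ is $f$-ample, and $\Gamma^mE$ is $f$-ample for every $m>0$.
\end{theorem}

An ample vector bundle of positive rank can exist only on a scheme with an ample line bundle. In contrast, every separated scheme of finite type over a noetherian ring carries an ample coherent sheaf with full support (Proposition \ref{existence}). So Theorem \ref{main2} enlarges the class of schemes as well as the class of sheaves.

The main point in the proof of Theorem \ref{main} is to lift a power of a section $s$ of $\Sym^aE$ to a tensor power of $E$. For $V=\ZZ^r$, the surjection $V^{\otimes a}\to\Sym^aV$ splits equivariantly after tensoring with a product $C$ of Steinberg modules. This use of Steinberg modules goes back to Haboush \cite{Haboush}. After choosing generators of $E$ on an affine open subset $U$, the splitting turns $s$ into a square matrix $\Theta$ with entries in $E^{\otimes a}(U)$ that lifts $s\cdot\id_C$. A different choice changes $\Theta$ only by conjugation and by an element of a nilpotent ideal. Consequently the poles of $\Theta^d$ along $X\setminus U$ are bounded independently of $d$, and they disappear for large $d$ if $s$ vanishes along $X\setminus U$. A Nullstellensatz for the tensor algebra then shows that the resulting sections, together with their permutations, suffice for global generation. The argument does not use the results of \cite{Langer}.

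\medskip

In characteristic zero more is true. Put $V=k^r$, where $k$ is an algebraically closed field. If $k$ has characteristic zero, every homogeneous polynomial $\GL(V)$-module $W$ of degree $n$ is a quotient of a direct sum of copies of $\Sym^n(V^{\oplus r})$. So if $E$ is an ample vector bundle of rank $r$, then $E(W)\otimes M$ is globally generated for \emph{all} $W$ of sufficiently large degree. In characteristic $p$ this fails, by Gieseker's example of an ample bundle that is not $p$-ample \cite[Theorem 3.1]{Gieseker}. We determine exactly how much of it survives.

For $W$ homogeneous polynomial of degree $n$, let $\delta(W)$ be the least integer $j\ge0$ such that $W\otimes\dt^j$ is a quotient of a direct sum of copies of $V^{\otimes(n+rj)}$. We shall see that $\delta(W)\le(r-1)n$.

\begin{theorem}\label{main3}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $(W_i)_{i\ge1}$ be finite-dimensional homogeneous polynomial $\GL_{r,k}$-modules of degrees $n_i\to\infty$. The following conditions are equivalent:
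\begin{enumerate}
\item for every ample vector bundle $E$ of rank $r$ on a $k$-scheme and every quasi-coherent sheaf $M$ of finite type, $E(W_i)\otimes M$ is globally generated for $i\gg0$;
\item for every ample vector bundle $E$ of rank $r$ on a smooth quasi-projective $k$-variety, $E(W_i)$ is globally generated for $i\gg0$;
\item $\delta(W_i)/n_i\to0$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{main} is optimal, in that it implies every true statement of the form (1). The conditions hold if the $W_i$ have good filtrations, since then $\delta(W_i)=0$. They fail for Frobenius twists and for divided powers, for every $p$ and every $r\ge2$ (Example \ref{Frobenius}).

\medskip

Section 1 contains lemmas on extending sections and the Nullstellensatz. Section 2 studies the matrices $\Theta^d$. In Section 3 we prove a pointwise form of Theorem \ref{main} and apply it to base loci. Theorems \ref{main2} and \ref{main3} are proved in Sections 4 and 5, and Section 6 constructs ample sheaves on separated schemes. The results on Steinberg modules are proved in the appendix, which does not depend on the rest of the paper.

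\subsection*{Notation}

All sheaves are quasi-coherent. A sheaf $F$ on $X$ is \emph{globally generated over} $U\subset X$ if $H^0(X,F)\otimes\cO_X\to F$ is surjective on $U$. The nonvanishing locus of a section $\sigma$ of a line bundle on $Y$ is denoted by $Y_\sigma$. If $L$ is ample on $Y$, then $Y$ is quasi-compact and separated, and the sets $Y_\sigma$ with $\sigma\in H^0(Y,L^b)$, $b>0$, form a basis of its topology.

We write $\Gamma^m$ for the divided power functor of \cite{Roby}. It commutes with base change and preserves surjections, so it is defined on sheaves and preserves finite type. For a finite free module $V$ we have $\Gamma^mV=(V^{\otimes m})^{\mathfrak S_m}$, and $V^{\otimes m}/\Gamma^mV$ is free. If $E$ is a vector bundle of rank $r$ and $W$ is a $\GL_r$-module, then $E(W)$ is the associated bundle.

Given sheaves $E_1,\ldots,E_\ell$ of finite type on $X$, we always write
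\[
F=E_1\otimes\cdots\otimes E_\ell,\qquad
\pi\colon Y=\PP_X(E_1)\times_X\cdots\times_X\PP_X(E_\ell)\to X,\qquad
L=\cO(1,\ldots,1).
\]
Then $Y=\Proj_X\cS$ and $L=\cO(1)$, where $\cS_n=\Sym^nE_1\otimes\cdots\otimes\Sym^nE_\ell$. The algebra $\cS$ is generated by $\cS_1=F$. The group $\mathfrak S_n^\ell$ acts on $F^{\otimes n}=E_1^{\otimes n}\otimes\cdots\otimes E_\ell^{\otimes n}$ by permuting the factors.

\section{Preliminaries}

\subsection{Supports of ample sheaves}

\begin{lemma}\label{support}
If $L$ is ample, then every closed subscheme $Z\subset X$ that is set-theoretically contained in $\Supp F$ is quasi-compact and separated.
\end{lemma}

\begin{proof}
The closed subscheme $Y\times_XZ$ of $Y$ is quasi-compact and separated, and its projection to $Z$ is surjective and universally closed. Both properties descend to $Z$; see \cite[Tag 09MQ]{Stacks}.
\end{proof}

\subsection{Small sections}\label{subsection:small}

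In this subsection $X$ is quasi-compact and separated, and $U\subset X$ is an affine open subset. We fix an ideal sheaf $I$ of finite type with zero set $X\setminus U$; see \cite[Tag 01PH]{Stacks}. On an affine open subset $U'$ we write $I$ for $I(U')$. The intersection $U\cap U'$ is affine. For every sheaf $M$, the restriction map
\begin{equation}\label{restriction}
M(U')\longrightarrow M(U\cap U')
\end{equation}
becomes bijective after inverting any element of $I$. Hence each element of its kernel or cokernel is killed by a power of $I$.

\begin{definition}
Let $N$ be a sheaf on $X$. A section $t\in N(U)$ is \emph{small} if $X$ is covered by affine open subsets $U'$ such that $t|_{U\cap U'}$ is the restriction of an element of $I\cdot N(U')$.
\end{definition}

The condition is preserved when the covering is refined, so one finite covering serves for any finite set of small sections. Tensor products of small sections are small, and so are their images under homomorphisms of sheaves on $X$. A global section of $I\otimes N$ restricts to a small section of $N$.

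\begin{lemma}\label{extension}
Let $t_1,\ldots,t_m\in N(U)$ be small, let $M$ be a sheaf, and let $\mu\in M(U)$. For $h\gg0$, every section $t_{j_1}\otimes\cdots\otimes t_{j_h}\otimes\mu$ extends to a global section of $N^{\otimes h}\otimes M$.
\end{lemma}

\begin{proof}
Choose a finite affine covering $(U_i)$ of $X$ and sections $t_{j,i}\in I\cdot N(U_i)$ that agree with $t_j$ on $U\cap U_i$. For a word $\alpha$ in the letters $1,\ldots,m$, write $t_\alpha$ and $t_{\alpha,i}$ for the corresponding tensor products. By the property of \eqref{restriction}, there is $b$ such that $I^b\mu|_{U\cap U_i}$ lies in the image of $M(U_i)$ for all $i$. So for each word $\alpha$ of length $b$, the section $t_\alpha\otimes\mu$ agrees on $U\cap U_i$ with some $\mu_{\alpha,i}\in(N^{\otimes b}\otimes M)(U_i)$.

The finitely many differences $t_{j,i}-t_{j,i'}$ and $\mu_{\alpha,i}-\mu_{\alpha,i'}$ on $U_i\cap U_{i'}$ vanish over $U$, so they are all killed by some $I^c$. Let $\beta$ be a word of length greater than $c$. Changing one factor at a time, we write
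\[
t_{\beta,i}\otimes\mu_{\alpha,i}-t_{\beta,i'}\otimes\mu_{\alpha,i'}
\]
as a sum of tensors in which one factor is killed by $I^c$ and at least $c$ other factors lie in $IN$. These tensors vanish. Thus the sections $t_{\beta,i}\otimes\mu_{\alpha,i}$ glue to an extension of $t_\beta\otimes t_\alpha\otimes\mu$.
\end{proof}

\begin{lemma}\label{Proj}
Let $b>0$, and let $\sigma\in H^0(Y,L^b)$ satisfy $Y_\sigma\subset\pi^{-1}(U)$. Then some positive power of $\sigma|_{\pi^{-1}(U)}$ is the image of a small section $s\in\cS_a(U)$, $a>0$.
\end{lemma}

\begin{proof}
Let $U'=\Spec R$ be open in $X$. Put $A=\cS(U')$, and let $\bar A$ be the image of $A$ in $A'=\bigoplus_{n\ge0}H^0(\pi^{-1}(U'),L^n)$. The algebra $A$ is generated by finitely many elements of degree one, and $A\to A'$ becomes bijective after inverting any of them. So each element of its kernel or cokernel is killed by $A_{\ge n}$ for some $n$.

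Choose $n$ with $\sigma\bar A_{\ge n}\subset\bar A_{\ge n}$. Then $\sigma\bar A_n\subset\bar A_b\bar A_n$. Since $\bar A_n$ is a finite $R$-module that generates $L^n$, the determinant trick gives a monic homogeneous equation for $\sigma$ over $\bar A$, say of degree $m$. Hence
\[
\sigma^h\in\sum_{i<m}\bar A_{(h-i)b}\,\sigma^i\subset\bar A\qquad\text{for }h\gg0.
\]
A homogeneous preimage of $\sigma^h$ in $A$ vanishes at every point of $\Proj(A/IA)$, so it is nilpotent in $A/IA$. Thus some power of $\sigma$ is the image of an element of $IA$.

Apply this to $U$ and to the members of a finite affine covering $(U_i)$ of $X$. We obtain $s\in\cS_a(U)$ and $s_i\in I\cdot\cS_a(U_i)$ that map to the same power of $\sigma$. On $U\cap U_i$, the difference $s-s_i$ is killed by all elements of large degree. As it divides $s^h-s_i^h$, we have $s^h=s_i^h$ there for $h\gg0$. So $s^h$ is small.
\end{proof}

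\subsection{A Nullstellensatz for tensor algebras}

The next result is a tensor analogue of the projective Nullstellensatz. In characteristic zero it is closely related to the description of the spectrum of a twisted commutative algebra by Sam and Snowden \cite{Sam-Snowden}. To prove it over any field, we use the following result of Martindale \cite[Theorem 2]{Martindale}.

\begin{theorem}\label{Martindale}
Let $B$ be a prime ring with unit. Let $K$ be its extended centroid, which is a field containing the centre of $B$, and let $\widetilde B=BK$ be its central closure. If $a_1,\ldots,a_m\in\widetilde B$ are linearly independent over $K$, and $b_1,\ldots,b_m\in\widetilde B$ satisfy $\sum a_ixb_i=0$ for all $x\in B$, then all $b_i$ vanish.
\end{theorem}

\begin{proposition}\label{Nullstellensatz}
Let $V_1,\ldots,V_\ell$ be finite-dimensional vector spaces over a field $\kappa$, and put $D=V_1\otimes\cdots\otimes V_\ell$. Let $t_1,\ldots,t_m\in D^{\otimes e}$, where $e>0$. Assume that for every field extension $\kappa'/\kappa$ and all nonzero $\kappa$-linear maps $\phi_j\colon V_j\to\kappa'$, some $t_i$ is not killed by $(\phi_1\otimes\cdots\otimes\phi_\ell)^{\otimes e}$. Then for some $n\ge e$ the space $D^{\otimes n}$ is spanned by the tensors
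\[
\tau(t_i\otimes v),\qquad \tau\in\mathfrak S_n^\ell,\quad 1\le i\le m,\quad v\in D^{\otimes(n-e)}.
\]
\end{proposition}

\begin{proof}
Let $A$ be the tensor algebra of $V=\bigoplus V_j$. It is graded by words in the letters $1,\ldots,\ell$, and $D^{\otimes n}=D^n$ is one of its graded pieces. Let $J\subset A$ be spanned by all permutations of the tensors $t_i\otimes v$ with $v\in V^{\otimes h}$, $h\ge0$. This is a two-sided ideal. It is graded by words, and $J\cap D^n$ is the span in the statement. So it suffices to show that $J$ contains a power of $D$.

Suppose that it does not. Since each $D^n$ is finite-dimensional, Zorn's lemma gives a two-sided ideal $\mathfrak p\supset J$ that is maximal among those containing no power of $D$. If two ideals strictly contain $\mathfrak p$, then their product contains a power of $D$. Hence $B=A/\mathfrak p$ is a prime ring. Each $V_j$ has nonzero image in $B$.

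Let $K$ and $\widetilde B$ be as in Theorem \ref{Martindale}. A tensor $t=\sum a_1\otimes\cdots\otimes a_h\in\widetilde B^{\otimes_Kh}$ defines a map
\[
B^{h-1}\longrightarrow\widetilde B,\qquad (x_1,\ldots,x_{h-1})\longmapsto\sum a_1x_1a_2\cdots x_{h-1}a_h.
\]
If this map is zero, then $t=0$. This follows by induction on $h$: write $t=\sum a_i\otimes t'_i$ with linearly independent $a_i$, and apply Theorem \ref{Martindale} in the variable $x_1$. Now $J$ contains every tensor obtained by inserting elements of $A$ between the factors of $t_i$. Therefore each $t_i$ has zero image in $\widetilde B^{\otimes_K\ell e}$.

Let $\kappa'$ be an infinite field containing $K$. There is a $\kappa'$-linear form on $\widetilde B\otimes_K\kappa'$ that is nonzero on the image of each $V_j$. Its restrictions $\phi_j$ contradict the assumption.
\end{proof}

\section{Lifting sections to tensor powers}

In this section $V=\ZZ^r$, with basis $e_1,\ldots,e_r$, and $G=\GL_{r,\ZZ}$. Let $P$ be one of the functors $E\mapsto\Sym^aE$ and $E\mapsto E^{\otimes a}$, where $a>0$. Let $Q$ be a finite tensor product of divided power functors, for example a tensor power. Let $C$ be a nonzero $G$-module that is finite free over $\ZZ$, and let
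\[
\theta\colon P(V)\longrightarrow\End(C)\otimes Q(V)
\]
be a $G$-equivariant linear map.

For a ring $R$ and a homomorphism of $R$-modules $u\colon R^r\to E$, set
\[
\theta_u=(1\otimes Q(u))\circ\theta_R\colon P(R^r)\longrightarrow\End(C)\otimes Q(E).
\]
We fix a basis of $C$ and regard $\theta_u(y)$ as a square matrix with entries in $Q(E)$. Such matrices are multiplied in the tensor algebra of $Q(E)$. If $g\in\GL_r(R)$ acts on $C\otimes R$ by $g_C$, then equivariance of $\theta$ gives
\begin{equation}\label{conjugation}
\theta_{ug}(y)=g_C^{-1}\,\theta_u(gy)\,g_C.
\end{equation}
The matrix $\theta_u(y)$ need not be determined by the image of $y$ in $P(E)$. The next lemma shows that the ambiguity is nilpotent.

\begin{lemma}\label{nilpotence}
Assume that $u$ is surjective and $u(e_r)=0$. For every finite subset $\Sigma\subset\ker P(u)$ there is an integer $c$ such that
\[
\theta_u(y_1)\cdots\theta_u(y_d)=0
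\]
whenever at least $c$ terms of the sequence $y_1,\ldots,y_d\in P(R^r)$ belong to $\Sigma$.
\end{lemma}

\begin{proof}
Since $e_r\in\ker u$, the module $\ker u$ is generated by vectors with last coordinate $1$. As $u$ is surjective, $\ker P(u)$ is spanned by products of $a$ vectors, one of which lies in $\ker u$. So there are $v_1,\ldots,v_h\in\ker u$ with last coordinate $1$ such that every element of $\Sigma$ is a sum of products having some $v_j$ as a factor.

Let $w\ge0$ be the largest weight on $\End(C)$ of the cocharacter $z\mapsto\operatorname{diag}(1,\ldots,1,z)$, and put $c=hw+1$. By multilinearity and the pigeonhole principle, we may assume that more than $w$ of the $y_i$ have the same vector $v=v_j$ as a factor.

Let $\mathbb G_{m,R}$ act on $R^r$ with weight $0$ on $e_1,\ldots,e_{r-1}$ and weight $1$ on $v$. This cocharacter is conjugate to the preceding one, so its weights on $\End(C)\otimes R$ are at most $w$. All weights on $P(R^r)$ are nonnegative, and a product having $v$ as a factor involves only positive weights. By equivariance,
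\[
\theta_R(y_1)\cdots\theta_R(y_d)\in\End(C)\otimes Q(R^r)^{\otimes d}
\]
involves only weights greater than $w$. Hence its entries lie in the part of $Q(R^r)^{\otimes d}$ of positive weight. Since $u(v)=0$, the map $u$ is equivariant for the trivial action on $E$. So $Q(u)^{\otimes d}$ kills this part.
\end{proof}

Now let $X$, $U$ and $I$ be as in Subsection \ref{subsection:small}, and let $E$ be a sheaf of finite type on $X$. Choose $\nu$ such that $E$ is generated by $\nu$ sections over $U$ and over each member of some open covering of $X$. Take $r=2\nu+1$. We call a surjection from a free module of rank $r$ \emph{padded} if it vanishes on the last $\nu+1$ basis vectors. Fix a padded surjection $u\colon\cO_X(U)^r\to E(U)$.

\begin{proposition}\label{bounded}
Let $y_1,\ldots,y_m\in P(\cO_X(U)^r)$ be elements whose images $P(u)(y_j)$ are small sections of $P(E)$. For $d\gg0$, all entries of all the matrices
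\[
\theta_u(y_{j_1})\cdots\theta_u(y_{j_d})
\]
are small sections of $Q(E)^{\otimes d}$.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many affine open subsets $U'=\Spec R$, each admitting a padded surjection $u'\colon R^r\to E(U')$ and elements $y'_j\in I\cdot P(R^r)$ such that $P(u')(y'_j)=P(u)(y_j)$ on $U\cap U'$. Fix one of them, write $U\cap U'=\Spec R'$, and regard $u$ and $u'$ as maps over $R'$.

We first note that $u=u'g$ for some $g\in\GL_r(R')$. Write $u=(u_1,0,0)$ and $u'=(u_2,0,0)$, with blocks of sizes $\nu,\nu,1$. Each of the surjections $u_1,u_2$ factors through the other. So elementary block operations transform $(u_1,0)$ successively into $(u_1,u_2)$, $(0,u_2)$ and $(u_2,0)$.

The elements $z_j=gy_j-y'_j$ lie in $\ker P(u')$. By \eqref{conjugation},
\[
\theta_u(y_{j_1})\cdots\theta_u(y_{j_d})
=g_C^{-1}\,\theta_{u'}(y'_{j_1}+z_{j_1})\cdots\theta_{u'}(y'_{j_d}+z_{j_d})\,g_C.
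\]
Expand the right-hand side. By Lemma \ref{nilpotence}, applied over $R'$, only the terms with fewer than $c$ factors $\theta_{u'}(z_j)$ survive, where $c$ does not depend on $d$.

Let $\Lambda\subset R'$ be the $R$-submodule generated by $1$, the coordinates of the $z_j$ in a basis of $P(V)$, and the entries of $g_C^{\pm1}$. Let $N_d$ be the image of $Q(E)^{\otimes d}(U')$ in $Q(E)^{\otimes d}(U\cap U')$. For $d\ge c$, the entries of the product lie in
\[
I^{d-c}\Lambda^{c+2}N_d.
\]
The $R$-module $\Lambda^{c+2}$ is finitely generated. By the property of \eqref{restriction}, there is $b$ such that $I^b\Lambda^{c+2}$ is contained in the image of $R$. For $d>b+c$ the entries therefore lie in $IN_d$, as required.
\end{proof}

\begin{corollary}\label{lifting}
If $s\in(\Sym^aE)(U)$ is small and $a>0$, then for $d\gg0$ the section $s^d$ is the image of a small section of $E^{\otimes ad}$.
\end{corollary}

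\begin{proof}
By Lemma \ref{splitting}, there is $C$ such that $C\otimes V^{\otimes a}\to C\otimes\Sym^aV$ has an equivariant section. It corresponds to an equivariant map $\theta\colon\Sym^aV\to\End(C)\otimes V^{\otimes a}$ lifting $y\mapsto\id_C\otimes y$. Choose $y$ with $(\Sym^au)(y)=s$. The image of $\theta_u(y)^d$ in $\End(C)\otimes(\Sym^{ad}E)(U)$ is $\id_C\otimes s^d$. So any diagonal entry of $\theta_u(y)^d$ lifts $s^d$, and it is small for $d\gg0$ by Proposition \ref{bounded}.
\end{proof}

\section{Tensor powers of ample sheaves}

We first prove a pointwise form of Theorem \ref{main}.

\begin{theorem}\label{pointwise}
Let $X$ be quasi-compact and separated, let $U\subset X$ be an affine open subset, and let $x\in U$. Assume that for every $y\in\pi^{-1}(x)$ there are $b>0$ and $\sigma\in H^0(Y,L^b)$ with $y\in Y_\sigma\subset\pi^{-1}(U)$. Then $x$ has an open neighbourhood $U_0$ such that, for every sheaf $M$ of finite type, $F^{\otimes n}\otimes M$ is globally generated over $U_0$ for all $n\gg0$.
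\end{theorem}

\begin{proof}
If $\pi^{-1}(x)$ is empty, then $F$ vanishes near $x$. So we assume that it is nonempty.

\medskip
\noindent\emph{Step 1: Small tensors without common zeros.}

Let $y\in\pi^{-1}(x)$. Lemma \ref{Proj} gives a small section $s\in\cS_a(U)$, $a>0$, that does not vanish at $y$. Put $E=E_1\oplus\cdots\oplus E_\ell$, so that $\cS_a$ is the summand of $\Sym^{\ell a}E$ of multidegree $(a,\ldots,a)$. By Corollary \ref{lifting}, some power $s^d$ is the image of a small section of $E^{\otimes\ell ad}$.

Decompose this section according to words in the letters $1,\ldots,\ell$. Its components are small, and $s^d$ is the sum of the images of those components in which each letter occurs $ad$ times. One of these images does not vanish at $y$. Reordering the factors, we obtain a small section of $F^{\otimes ad}$ whose image in $\cS_{ad}$ does not vanish at $y$.

The fibre $\pi^{-1}(x)$ is quasi-compact. After passing to tensor powers, we therefore find $e>0$ and small sections $t_1,\ldots,t_m\in F^{\otimes e}(U)$ whose images in $\cS_e$ have no common zero on $\pi^{-1}(x)$.

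\medskip
\noindent\emph{Step 2: Generation of all tensors.}

Consider the homomorphisms of sheaves on $U$
\begin{equation}\label{shuffle}
\bigoplus_{\tau\in\mathfrak S_n^\ell}\ \bigoplus_{i=1}^m F^{\otimes(n-e)}\longrightarrow F^{\otimes n},\qquad
(v_{\tau,i})\longmapsto\sum\tau(t_i\otimes v_{\tau,i}).
\end{equation}
By Proposition \ref{Nullstellensatz}, applied to $V_j=E_j\otimes\kappa(x)$, there is $n_0\ge e$ such that \eqref{shuffle} is surjective on the fibres at $x$ for $n=n_0$. By Nakayama's lemma, it is surjective on an open neighbourhood $U_0\subset U$ of $x$. Tensoring with $F^{\otimes(n-n_0)}$ shows that \eqref{shuffle} is surjective on $U_0$ for every $n\ge n_0$.

Write $n=he+n'$ with $n_0-e\le n'<n_0$. Applying the surjectivity $h$ times, we see that $F^{\otimes n}\otimes M$ is generated on $U_0$ by the sections
\[
(\tau\otimes\id_M)(t_{j_1}\otimes\cdots\otimes t_{j_h}\otimes\mu),\qquad \tau\in\mathfrak S_n^\ell,
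\]
where $\mu$ runs through a fixed finite set of generators of $(F^{\otimes n'}\otimes M)(U)$. Only finitely many pairs $(n',\mu)$ occur, and the automorphisms $\tau$ are defined on all of $X$. So Lemma \ref{extension} shows that all these sections extend to $X$ when $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Segre map $Y\to\PP_X(F)$ is a closed immersion under which $\cO(1)$ pulls back to $L$. Hence (1) implies (2).

Assume (2). To prove (3), we may restrict all sheaves to the closed subscheme defined by the annihilator of $F$, since this does not change $F^{\otimes n}\otimes M$ for $n>0$. By Lemma \ref{support}, $X$ is then separated. As $L$ is ample, Theorem \ref{pointwise} applies at every point. Finitely many of the resulting sets $U_0$ cover $X$, which proves (3).

Assume (3). The scheme $\PP_X(F)$ is quasi-compact. Let $y$ be one of its points, let $U$ be an affine open neighbourhood of its image in $X$, and let $I$ be an ideal of finite type with zero set $X\setminus U$. For large $n$, the quotient $\Sym^nF\otimes I$ of $F^{\otimes n}\otimes I$ is globally generated. So some $s\in H^0(X,I\cdot\Sym^nF)$ does not vanish at $y$. Its nonvanishing locus in $\PP_X(F)$ lies over $U$, and hence equals the affine scheme $D_+(s|_U)$. This proves (1).
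\end{proof}

\begin{remark}
Condition (2) does not require all factors to be ample. For example, assume that $E_1$ is ample and that a positive power of $\cO_{\PP_X(E_2)}(1)$ is globally generated. Then $\cO(n,1)$ is ample for some $n>0$ by \cite[Tag 0892]{Stacks}. Hence so is $\cO(n,n)=\cO(n,1)\otimes\cO(0,n-1)$, and $E_1\otimes E_2$ is ample.
\end{remark}

The next corollary shows that asymptotically no positivity is lost in passing from symmetric to tensor powers. In particular, the augmented and diminished base loci of a sheaf can be computed from its tensor powers. For vector bundles on projective varieties in characteristic zero, this is shown in \cite[Section 2]{Fulger-Ray}.

\begin{corollary}\label{base-loci}
Let $H$ be an ample line bundle on $X$, let $E$ be a sheaf of finite type, and let $x\in X$. Let $a,a'>0$ and $b,b'$ be integers with $b'/a'<b/a$. If $\Sym^aE\otimes H^{-b}$ is globally generated at $x$, then so is $E^{\otimes a'n}\otimes H^{-b'n}$ for all $n\gg0$.
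\end{corollary}

\begin{proof}
Take $\ell=a'+1$, $E_1=\cdots=E_{a'}=E$ and $E_\ell=H^{-b'}$. Choose $c>0$ and $h\in H^0(X,H^c)$ such that $U=X_h$ is an affine neighbourhood of $x$. For $y\in\pi^{-1}(x)$ and $j\le a'$, choose a section of $\Sym^aE\otimes H^{-b}$ that does not vanish at the $j$-th component of $y$, and let $s_j$ be its pullback to $Y$ from the $j$-th factor. Then
\[
\sigma=(s_1\cdots s_{a'})^c\,h^{a'b-ab'}\in H^0(Y,L^{ac})
\]
satisfies $y\in Y_\sigma\subset\pi^{-1}(U)$. Now apply Theorem \ref{pointwise}.
\end{proof}

\section{Divided powers and relative ampleness}

The retraction in the next proof plays the role of the power retraction in \cite[Section 1.4]{Langer}.

\begin{proposition}\label{divided}
If $E$ is an ample sheaf of finite type on a scheme $X$, then $\Gamma^mE$ is ample for every $m>0$.
\end{proposition}

\begin{proof}
The sheaves $\Gamma^mE$ and $E$ have the same support. Restricting to the closed subscheme defined by the annihilator of $\Gamma^mE$ and using Lemma \ref{support}, we may assume that $X$ is quasi-compact and separated. Let $U\subset X$ be an affine open subset, and choose $I$, $r$ and $u$ as in Proposition \ref{bounded}. Put $R=\cO_X(U)$.

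By Theorem \ref{main}, there is $e>0$ such that $I\otimes E^{\otimes me}$ is globally generated. Let $P$ be the $me$-th tensor power, and let $Q=(\Gamma^m)^{\otimes e}$. Then the $R$-module $P(E)(U)$ is generated by small sections. The finite $R$-module $P(R^r)$ is generated by their preimages and by $\ker P(u)$. So it has finitely many generators $y_j$ such that all $P(u)(y_j)$ are small.

Lemma \ref{splitting}, applied to $Q(V)\subset P(V)$, gives a module $C$ and an equivariant retraction $C\otimes P(V)\to C\otimes Q(V)$. The corresponding map $\theta\colon P(V)\to\End(C)\otimes Q(V)$ satisfies $\theta(y)=\id_C\otimes y$ for $y\in Q(V)$. By Proposition \ref{bounded}, there is $d>0$ such that all entries of all the matrices $\theta_u(y_{j_1})\cdots\theta_u(y_{j_d})$ are small. The $R$-span of these matrices contains
\[
\theta_u(q_1)\cdots\theta_u(q_d)=\id_C\otimes Q(u)(q_1)\otimes\cdots\otimes Q(u)(q_d)
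\]
for all $q_1,\ldots,q_d\in Q(R^r)$. Since $Q(u)$ is surjective, $(\Gamma^mE)^{\otimes ed}(U)$ is generated by finitely many small sections.

Let $M$ be of finite type. Apply Lemma \ref{extension} to these sections and to finitely many generators of $((\Gamma^mE)^{\otimes n'}\otimes M)(U)$ for $0\le n'<ed$. It shows that $(\Gamma^mE)^{\otimes n}\otimes M$ is globally generated over $U$ for all $n\gg0$. As finitely many such $U$ cover $X$, Theorem \ref{main} shows that $\Gamma^mE$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A sheaf of finite type is $f$-ample if and only if it is ample over every affine open subset of $S$. So we may assume that $S$ is affine and that $E$ and $E'$ are ample. The assertion about $\Gamma^mE$ is then Proposition \ref{divided}.

For the tensor product, restrict to the closed subscheme defined by the annihilator of $E$. This does not change $\PP_X(E\otimes E')$, and by Lemma \ref{support} it makes $X$ quasi-compact and separated. Let $M$ be of finite type. By Theorem \ref{main}, both factors on the right-hand side of
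\[
(E\otimes E')^{\otimes n}\otimes M\simeq(E^{\otimes n}\otimes M)\otimes(E')^{\otimes n}
\]
are globally generated for $n\gg0$. By the same theorem, $E\otimes E'$ is ample.
\end{proof}

\section{Polynomial representations and global generation}

In this section $k$ is algebraically closed of characteristic $p>0$, $V=k^r$ and $G=\GL(V)$. Since $\dt$ is a quotient of $V^{\otimes r}$, the class of quotients of direct sums of tensor powers of $V$ is stable under tensoring with $\dt$. Every homogeneous polynomial module $W$ of degree $n$ is a quotient of a direct sum of copies of the Schur algebra $\Gamma^n(V^{\oplus r})$; see \cite[Appendix A]{Langer}. So Proposition \ref{defect} gives $\delta(W)\le(r-1)n$.

\begin{proof}[Proof of Theorem \ref{main3}]
Clearly (1) implies (2). Assume (3), let $E$ and $M$ be as in (1), and put $\delta_i=\delta(W_i)$. By Lemma \ref{support} and Theorem \ref{main}, there is $e$ such that $E^{\otimes e}\otimes(\det E)^{-1}$ is globally generated. For large $i$, the sheaf $E(W_i)\otimes M$ is a quotient of a direct sum of copies of
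\[
\bigl(E^{\otimes e}\otimes(\det E)^{-1}\bigr)^{\otimes\delta_i}\otimes\bigl(E^{\otimes(n_i+(r-e)\delta_i)}\otimes M\bigr).
\]
The exponent $n_i+(r-e)\delta_i$ tends to infinity, so Theorem \ref{main} gives (1).

It remains to show that (2) implies (3). We test (2) on a parameter space of generating sections; a similar space is used in \cite[Section 3]{Langer-weak}.

\medskip
\noindent\emph{Step 1: A family of ample bundles.}

Fix an integer $a>r$, and put
\[
T=V^{\otimes a}\oplus V^{\otimes(a+1)},\qquad N=T\otimes\dt^{-1},\qquad m=\dim N+1.
\]
The second summand of $N$ is the tensor product of the first with $V$. So $G\to\GL(N)$ has trivial scheme-theoretic kernel, and it is a closed immersion. Let $Z\subset N^{\oplus m}$ be the open subset of $m$-tuples that span $N$. Its complement has codimension two. Sending a tuple to its line of linear relations makes $Z$ a Zariski locally trivial $\GL(N)$-torsor over $\PP^{m-1}$.

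Hence $X=G\backslash Z$ is a locally trivial bundle over $\PP^{m-1}$ with fibre $G\backslash\GL(N)$. This fibre is smooth and connected, and it is affine because $G$ is reductive. Thus $X$ is a smooth quasi-projective variety. Let $E$ be the rank $r$ vector bundle associated with the $G$-torsor $Z\to X$, so that $E(W)=G\backslash(Z\times W)$ for every $G$-module $W$.

The bundle $E(N)$ is the pullback of the universal quotient bundle on $\PP^{m-1}$ by an affine morphism. So it is globally generated and its determinant is ample. Scalars act on $N$ with the positive weights $a-r$ and $a+1-r$, so $\det E(N)$ is a positive power of $\det E$. Therefore $\det E$ is ample. Since $E^{\otimes a}\otimes(\det E)^{-1}$ is globally generated, $E$ satisfies condition (3) of Theorem \ref{main}. Hence $E$ is ample.

\medskip
\noindent\emph{Step 2: Sections of the associated bundles.}

Let $W$ be homogeneous polynomial of degree $n>0$. The sections of $E(W)$ are the equivariant morphisms $Z\to W$, and these extend to $N^{\oplus m}$. Thus
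\[
H^0(X,E(W))=\bigoplus_{d\ge0}\Hom_G\bigl(\Gamma^d(N^{\oplus m}),W\bigr).
\]
The action of scalars shows that only $1\le d\le n/(a-r)$ can contribute. If $E(W)$ is globally generated, then the images of these homomorphisms span $W$. Now $\Gamma^d(N^{\oplus m})\otimes\dt^d=\Gamma^d(T^{\oplus m})$. By Proposition \ref{defect}, the module $\Gamma^d(N^{\oplus m})\otimes\dt^j$ is therefore a quotient of a direct sum of tensor powers of $V$ for every $j\ge rd$. So global generation of $E(W)$ implies
\[
\delta(W)\le\frac{rn}{a-r}.
\]
Thus (2) gives $\limsup\delta(W_i)/n_i\le r/(a-r)$ for every $a>r$, which proves (3).
\end{proof}

\begin{example}\label{Frobenius}
Let $r\ge2$ and $q=p^e$, and let $V^{(e)}$ be the $e$-th Frobenius twist of $V$. It has degree $q$ and is a quotient of $\Gamma^qV$. We claim that
\[
\delta(\Gamma^qV)\ge\delta(V^{(e)})\ge q-1.
\]
So neither the Frobenius twists nor the divided powers of $V$ satisfy the conditions of Theorem \ref{main3}.

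Put $j=\delta(V^{(e)})$. By contravariant duality, the simple module $V^{(e)}\otimes\dt^j$ embeds in $V^{\otimes(q+rj)}$. Its highest weight vector $v$ has weight $(q+j,j,\ldots,j)$. Let $x(t)\in G$ send $e_1$ to $e_1+te_2$ and fix the other basis vectors. Then $x(t)v\equiv v\pmod{t^q}$.

Choose a basis tensor that occurs in $v$. Keep $j+1$ of its positions carrying $e_1$ and all $j$ positions carrying $e_2$. Contract $v$ in each remaining position with the corresponding coordinate form $e_i^*$. These forms have $i\ne2$, so they are fixed by $x(t)$. We obtain a nonzero $v'\in V^{\otimes(2j+1)}$ of weight $(j+1,j,0,\ldots,0)$ with $x(t)v'\equiv v'\pmod{t^q}$. The polynomial $x(t)v'$ has degree at most $j+1$. If $j+1<q$, then $v'$ is fixed by all $x(t)$. This is impossible, because a weight vector of an $\mathrm{SL}_2$-module that is fixed by the negative root subgroup has nonpositive weight.
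\end{example}

\section{Ample sheaves on separated schemes}

By Lemma \ref{support}, a scheme that carries an ample sheaf with full support is separated. The following converse shows that our results apply nontrivially to schemes without ample line bundles, such as complete non-projective varieties.

\begin{proposition}\label{existence}
Every separated scheme $X$ of finite type over a noetherian ring $R$ carries an ample coherent sheaf with support $X$.
\end{proposition}

\begin{proof}
Chow's lemma \cite[Tag 0200]{Stacks} gives a proper surjection $X'\to X$ and an immersion $X'\to\PP^m_R$. Then $X'$ is a closed subscheme of $\PP^m_X$. Let $J\subset\cO_X[z]=\cO_X[z_0,\ldots,z_m]$ be its homogeneous ideal. Distinct geometric fibres of $X'\to X$ are disjoint in $\PP^m$. So on the noetherian scheme $O=(X\times_RX)\setminus\Delta_X$, the graded algebra $\cO_O[z]/(p_1^*J+p_2^*J)$ has empty $\Proj$. Hence it vanishes in some degree $n>0$.

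Put $E=(\cO_X[z]/J)_n$. Its support is $X$, because $X'\to X$ is surjective. By the choice of $n$, no nonzero linear form on the polynomials of degree $n$ factors through two distinct geometric fibres of $E$. So the natural morphism $\PP_X(E)\to\PP_R(R[z]_n)$ is injective on geometric points. Being separated and of finite type, it is quasi-affine by Zariski's main theorem. Therefore the pullback $\cO_{\PP_X(E)}(1)$ of $\cO(1)$ is ample; see \cite[Tag 0892]{Stacks}.
\end{proof}

\appendix

\section{Tensoring with Steinberg modules}

Let $G=\GL_r$ and $\rho=(r-1,\ldots,1,0)$. For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the module induced from the negative Borel subgroup, and let $\Delta(\lambda)$ be the Weyl module. A filtration is \emph{good} if its quotients have the form $\nabla(\lambda)$. Let $k$ be an algebraically closed field of characteristic $p>0$. All modules over $k$ are finite-dimensional. We use the following standard facts.
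\begin{enumerate}
\item[(a)] Over $\ZZ$, the modules $\Delta(\lambda)$ and $\nabla(\lambda)$ are free of the same finite rank and commute with base change. There is a homomorphism $\Delta(\lambda)\to\nabla(\lambda)$ that is bijective in weight $\lambda$. Over $\ZZ$ and over $k$, Kempf's vanishing theorem holds, and $\Ext^i_G(\Delta(\lambda),\nabla(\mu))=0$ for $i>0$. See \cite[II.4.13, II.8.8, II.8.9 and II.B.4]{Jantzen}.
\item[(b)] Over $k$, for $q=p^e$, the Steinberg module $\St_q=\nabla((q-1)\rho)$ is simple, and $\St_q\otimes\nabla(\mu)^{(e)}\simeq\nabla((q-1)\rho+q\mu)$. See \cite[II.3.18 and II.3.19]{Jantzen}. Comparing highest weights gives $\St_q^*\otimes\dt^{(r-1)(q-1)}\simeq\St_q$.
\item[(c)] Over $k$, a module $M$ has a good filtration if and only if $\Ext^1_G(\Delta(\mu),M)=0$ for all dominant $\mu$. Such modules are closed under direct summands and tensor products. See \cite[II.4.16 and II.4.21]{Jantzen}.
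\end{enumerate}

The first lemma is a variant of Haboush's argument \cite{Haboush}.

\begin{lemma}\label{splitting}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of $\GL_{r,\ZZ}$-modules that are finite free over $\ZZ$. There is a nonzero $\GL_{r,\ZZ}$-module $C$, finite free over $\ZZ$, such that the sequence splits equivariantly after tensoring with $C$.
\end{lemma}

\begin{proof}
Put $M=\Hom_\ZZ(N'',N')$. The class of the sequence lies in $H^1(G,M)$, and this group commutes with localization \cite[I.4.13]{Jantzen}. The sequence splits over $\mathbb Q$, so it splits over $\ZZ_{(p)}$ for all primes $p$ outside a finite set $\Pi$.

For $p\in\Pi$, choose $\lambda=(p^e-1)\rho$ with $e$ so large that $\lambda+\mu$ is dominant for every weight $\mu$ of $M$. Put $C_p=\nabla(\lambda)$. As a module over the Borel subgroup, $M$ is filtered by its weights. By the tensor identity and Kempf's theorem, $C_p\otimes M$ therefore has a filtration with quotients $\nabla(\lambda+\mu)$. By (a) and (b), the map $\Delta(\lambda)\to C_p$ is bijective modulo $p$, and hence over $\ZZ_{(p)}$. It follows that
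\[
\Ext^1_G(C_p\otimes N'',C_p\otimes N')\otimes\ZZ_{(p)}\simeq\Ext^1_G(\Delta(\lambda),C_p\otimes M)\otimes\ZZ_{(p)}=0.
\]
Let $C=\bigotimes_{p\in\Pi}C_p$. After tensoring with $C$, the sequence splits over $\ZZ_{(p)}$ for every prime $p$. So its class is zero.
\end{proof}

From now on we work over $k$, and $V=k^r$.

\begin{lemma}\label{good}
A polynomial $G$-module with a good filtration is a quotient of a direct sum of tensor powers of $V$.
\end{lemma}

\begin{proof}
Each quotient $M_i/M_{i-1}$ of the filtration is $\nabla(\lambda)$ for a partition $\lambda$. This Schur module is a quotient of $V^{\otimes n}$, where $n=|\lambda|$; see \cite{ABW}. The dual of $V^{\otimes n}$ has a good filtration by (c), so $V^{\otimes n}$ is filtered by Weyl modules. Hence $\Ext^1_G(V^{\otimes n},M_{i-1})=0$, and the surjection $V^{\otimes n}\to M_i/M_{i-1}$ lifts to $M_i$. The sum of these lifts is surjective.
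\end{proof}

The point of the next result is that the exponent of $\dt$ does not depend on $T$.

\begin{proposition}\label{defect}
Let $T$ be a nonzero finite direct sum of tensor powers of $V$, and let $d>0$. Then $\Gamma^dT\otimes\dt^{(r-1)d}$ is a quotient of a direct sum of tensor powers of $V$.
\end{proposition}

\begin{proof}
Since $\Gamma^dT$ is a direct summand of $\Gamma^d(T^{\oplus d})$, we may assume that $\dim T\ge d$. Let $q$ be the largest power of $p$ with $q\le d$. Let $\mathcal G$ be the class of $G$-modules $M$ such that $\St_q\otimes M$ has a good filtration. This class has been much studied; see for example \cite{Kildetoft}. We show that it contains the restriction to $G$ of every homogeneous polynomial $\GL(T)$-module of degree $d$.

By evaluation and coevaluation, $\St_q$ is a direct summand of $\St_q\otimes\St_q^*\otimes\St_q$. So $\St_q\otimes M\otimes M'$ is a direct summand of $(\St_q\otimes M)\otimes\St_q^*\otimes(\St_q\otimes M')$, and $\mathcal G$ is closed under tensor products by (b) and (c). If $p^i\le q$, then (b) gives
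\[
\St_q\otimes T^{(i)}\simeq\St_{p^i}\otimes(\St_{q/p^i}\otimes T)^{(i)},
\]
and this module has a good filtration by (b) and (c). Hence $\mathcal G$ contains the modules
\begin{equation}\label{twists}
\bigotimes_i\,(T^{(i)})^{\otimes d_i},\qquad\text{where }\sum_id_ip^i=d.
\end{equation}
The Frobenius twists for $G$ and for $\GL(T)$ agree here, because $T$ is defined over $\mathbb F_p$.

Every simple polynomial $\GL(T)$-module of degree $d$ is a quotient of a module \eqref{twists}. Indeed, by Steinberg's tensor product theorem \cite[II.3.17]{Jantzen} it has the form $\bigotimes_iL(\lambda^i)^{(i)}$, where $L(\lambda^i)$ is the simple module whose highest weight is a column $p$-regular partition $\lambda^i$. By the theorem of Clausen and James \cite[(6.4b)]{Green}, $L(\lambda^i)$ has a nonzero weight space of weight $(1^{|\lambda^i|},0,\ldots,0)$. Equivalently, it is a quotient of $T^{\otimes|\lambda^i|}$.

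For any $G$-module $M$, the groups $\Ext^j_G(\Delta(\mu),M)$ vanish for all $\mu$ once $j$ is large. For simple $M$ this follows from the embedding in $\nabla(\lambda)$ by induction on the highest weight $\lambda$, and the general case follows from a composition series. There are only finitely many simple polynomial $\GL(T)$-modules of degree $d$. So there is a least $g\ge0$ such that
\[
\Ext^j_G(\Delta(\mu),\St_q\otimes M)=0
\]
for all $j>g$, all $\mu$, and all homogeneous polynomial $\GL(T)$-modules $M$ of degree $d$.

Suppose that $g>0$. For such a simple module $M$, take an exact sequence of $\GL(T)$-modules $0\to M''\to M'\to M\to0$ with $M'$ of the form \eqref{twists}. In the exact sequence
\[
\Ext^g_G(\Delta(\mu),\St_q\otimes M')\to\Ext^g_G(\Delta(\mu),\St_q\otimes M)\to\Ext^{g+1}_G(\Delta(\mu),\St_q\otimes M''),
\]
the outer terms vanish. So the middle term vanishes for all simple $M$, and hence for all $M$. This contradicts the minimality of $g$. Thus $g=0$, and in particular $\Gamma^dT\in\mathcal G$.

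Finally, by (b) the module $\Gamma^dT\otimes\dt^{(r-1)(q-1)}$ is a quotient of $\St_q\otimes\St_q\otimes\Gamma^dT$, which is polynomial and has a good filtration. The assertion follows from Lemma \ref{good}, since $q-1\le d$ and $\dt$ is a quotient of $V^{\otimes r}$.
\end{proof}

\begin{thebibliography}{ABW82}

\bibitem[ABW82]{ABW}
K. Akin, D. A. Buchsbaum, and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem[Bar71]{Barton}
C. M. Barton, \emph{Tensor products of ample vector bundles in characteristic $p$}, Amer. J. Math. \textbf{93} (1971), 429--438.

\bibitem[FM21]{Fulger-Murayama}
M. Fulger and T. Murayama, \emph{Seshadri constants for vector bundles}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:1903.00610.

\bibitem[FR23]{Fulger-Ray}
M. Fulger and N. Ray, \emph{Positivity and base loci for vector bundles revisited}, arXiv:2303.13201.

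\bibitem[Gie71]{Gieseker}
D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem[Gre80]{Green}
J. A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Mathematics, vol. 830, Springer, 1980.

\bibitem[Hab75]{Haboush}
W. J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

\bibitem[Har66]{Hartshorne}
R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES \textbf{29} (1966), 63--94.

\bibitem[Jan03]{Jantzen}
J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs, vol. 107, American Mathematical Society, 2003.

\bibitem[Kil16]{Kildetoft}
T. Kildetoft, \emph{Decomposition of tensor products involving a Steinberg module}, arXiv:1606.06080.

\bibitem[Kub70]{Kubota}
K. Kubota, \emph{Ample sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{17} (1970), 421--430.

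\bibitem[Lan26a]{Langer}
A. Langer, \emph{Ample vector bundles on non-proper schemes}, arXiv:2608.29320.

\bibitem[Lan26b]{Langer-weak}
A. Langer, \emph{Weak positivity and weak flatness of vector bundles}, arXiv:2609.32751.

\bibitem[LN19]{Laytimi-Nahm}
F. Laytimi and W. Nahm, \emph{Ampleness equivalence and dominance for vector bundles}, Geom. Dedicata \textbf{200} (2019), 77--84.

\bibitem[Mar69]{Martindale}
W. S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem[Rob63]{Roby}
N. Roby, \emph{Lois polyn\^omes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{80} (1963), 213--348.

\bibitem[SS17]{Sam-Snowden}
S. V Sam and A. Snowden, \emph{$\GL$-equivariant modules over polynomial rings in infinitely many variables. II}, arXiv:1703.04516.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

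\end{thebibliography}

\end{document}
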